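\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bX}{\bar{X}}
\newcommand{\bd}{\partial_{\infty}X}
\newcommand{\sm}{\setminus}
\newcommand{\sbs}{\subset}
\newcommand{\ra}{\rightarrow}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\begin{document}
\title{Cones in Cocompact Proper CAT(0) Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geoghegan and Ontaneda showed that a cocompact proper CAT(0) space $X$
has a top degree $d$ in which its compactly supported cohomology is
non-zero, that its boundary has covering dimension $d-1$, and that $X$,
if non-compact, is almost geodesically complete. We give a short proof
of all three statements. They follow from a bounded cochain contraction,
of the kind used by Bestvina and Mess, and one geometric observation:
thickening the cone over a closed subset of the boundary does not change
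the compactly supported cohomology of its complement. The proof uses no
manifold topology, and no localization of cohomology classes at points
of the boundary.
\end{abstract}

\section{Statement of Theorems}

Let $(X,d_X)$ be a non-empty CAT(0) space; see \cite{BH} for background.
Throughout the paper $X$ is {\it proper}, meaning that its closed balls
are compact, and {\it cocompact}, meaning that it is covered by the
translates of one compact set under the full isometry group. No discrete
group is assumed to act. The {\it boundary} $\bd$ is the space of
geodesic rays issuing from a base point, with the cone topology.
Cohomology is integral \v{C}ech (equivalently, Alexander--Spanier)
cohomology, $H^*_c$ indicates compact supports, and $\dim$ is covering
dimension, with $\dim\emptyset=-1$. The first restriction that
cocompactness places on the boundary is due to Swenson:

\head{Theorem 0.} (\cite{Sw}; Theorem 12.) {\it $\bd$ is
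finite-dimensional.}

\medskip
Geoghegan and Ontaneda \cite{GO1}, \cite{GO2} identified this dimension,
and our purpose is to simplify the proof of their results. Numbering and
comparisons refer to the preprint version \cite{GO1}.

A homotopy is {\it bounded} if its tracks have uniformly bounded
diameters. Two metric spaces have the same {\it bounded homotopy type}
if they admit mutually homotopy inverse maps for which both homotopies
are bounded. A simplicial complex is given the path metric in which
every simplex is regular Euclidean with unit edges.

\head{Theorem 1.} (\cite{GO1}; Theorem 1.) {\it (i) $X$ has the bounded
homotopy type of a countable, locally finite, finite-dimensional
simplicial complex. (ii) For some $d\geq 0$ we have $H^d_c(X)\neq 0$ and
$H^i_c(X)=0$ for every $i>d$.}

\head{Corollary 2.} {\it The reduced cohomology of $\bd$ is non-zero in
degree $d-1$ and vanishes in higher degrees.}

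\medskip
Here $\tilde H^{-1}(\emptyset)=\mathbb{Z}$. For the application to
geometry, call $X$ {\it almost geodesically complete} if, for some
$r>0$ and all $a,b\in X$, a geodesic ray issuing from $a$ meets the open
ball $B(b,r)$.

\head{Theorem 3.} (\cite{GO1}; Theorem 5.) {\it If $X$ is not compact,
it is almost geodesically complete.}

\medskip
Ontaneda \cite{O} had proved this under a discreteness hypothesis. The
last theorem says that the degree in Corollary 2 is as large as the
dimension permits:

\head{Theorem 4.} (\cite{GO1}; Theorem 6.) {\it $\dim\bd=d-1$.}

\medskip
In \cite{GO1}, Theorems 1(ii), 3 and 4 have separate proofs. The first
embeds a nerve in Euclidean space and applies Poincar\'e duality to a
regular neighborhood, with several steps taken from \cite{O}. The second
quotes Theorem A of \cite{O}. The third uses Mayer--Vietoris sequences
to concentrate a top-degree class near one point of $\bd$.

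The proof closest to ours is Dranishnikov's adaptation \cite{D1} of the
argument of Bestvina and Mess \cite{BM}. It concerns
${\cal Z}$-boundaries of discrete groups, and it too localizes. It finds
a dimensionally essential point of the boundary (Lemma 1 of \cite{D1}),
constructs special neighborhoods of that point by Z-set homotopies
(Lemma 2), and kills a class between two such neighborhoods by a cochain
contraction built on an inverse sequence of nerves (Lemma 3). Related
results for combable and bicombable spaces are in \cite{EW} and
\cite{Da}.

We show that localization can be omitted. Let $A$ be any closed subset
of $\bd$, and let $U_r$ be the set of points at distance more than $r$
from the geodesic cone over $A$. By convexity of the metric, both maps
in
$$H^{i-1}(\bd,A)\longrightarrow H^i_c(U_r)\longrightarrow H^i_c(U_0)$$
are isomorphisms (Lemma 2.3). If $H^*_c(X)$ vanishes from degree $i$
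upwards, the second map is zero for large $r$ (Proposition 2.2). So
$H^{i-1}(\bd,A)=0$. This gives Theorem 4, and the case $A=\emptyset$,
$i=1$ gives Theorem 1(ii). The case $A=\bd$ of the same lemma then gives
Theorem 3.

Our contribution is this use of thickened cones, which replaces the
manifold argument and the localization in \cite{GO1}, Lemmas 1 and 2 of
\cite{D1}, and Theorem A of \cite{O}. The other ideas are known. The
cone over $A$ and its exact sequence appear in \cite{GO1}, and the fact
that bounded thickening adds no points at infinity is an axiom in
\cite{D1}. Guilbault and Moran (\cite{GM}; \S 6) use the cone on the
whole boundary to obtain almost geodesic completeness. Proposition 2.2
is Lemma 3 of \cite{D1} without the discrete group. Its proof combines
the finite generation argument of \cite{GO1} (Proposition 2.1) with the
contraction of \cite{BM}, and we carry it out on a single nerve. We
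prove all of these ingredients, as well as Theorem 0.

\section{Proofs.}

We use the standard properties of $H^*_c$ on locally compact metrizable
spaces (see Chapter 6 of \cite{Sp}). It is invariant under proper
homotopy, and for locally finite simplicial pairs it is computed by
finite cochains. If $D$ is closed in $Y$, then $H^*_c(Y,D)=H^*_c(Y\sm
D)$, and there is the natural exact sequence of the pair. An inclusion
of open sets $U\sbs V$ induces a map $H^*_c(U)\ra H^*_c(V)$, and $H^*_c$
takes increasing unions of open sets to direct limits. From dimension
theory we need only the following (\cite{HW}, Chapter VIII; \cite{D2},
\S 1).

\head{Alexandroff's Theorem.} {\it If a non-empty compact metric space
$Z$ is finite-dimensional, then $\dim Z$ is the largest $n$ such that
$H^n(Z,A)\neq 0$ for some closed $A\sbs Z$.}

\medskip
Write $N_r(W)$ for the open $r$-neighborhood of $W\sbs X$. By
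cocompactness there is a number $\Delta$ such that for all $x,y\in X$
some isometry takes $x$ to within $\Delta$ of $y$.

We begin with the classical nerve construction \cite{Bo}, \cite{W}, in
the form used for closed convex covers in \cite{BKRR}.

\head{Proof of Theorem 1(i).} Choose a maximal set $E\sbs X$ whose
points are pairwise at least 1 apart. Every point of $X$ is at distance
less than 1 from $E$. Let $F_e$ be the closed unit ball about $e\in E$,
and let $K$ be the nerve of the cover $\{F_e\}$, with vertex set $E$.
Any closed ball of radius 2 can be moved by an isometry into one fixed
compact ball, which is a finite union of sets of diameter less than 1.
So the number of points of $E$ in such a ball is uniformly bounded.
Hence the cover is locally finite, and $K$ is countable, locally finite
and finite-dimensional.

Let $G_e\sbs|K|$ be the closed star of $e$ in the barycentric
subdivision $K'$. It consists of the points whose barycentric coordinate
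at $e$ is maximal. For a simplex $\tau$ of $K'$, given by a chain
$\sigma_0\sbs\dots\sbs\sigma_k$ of simplices of $K$, we have $\tau\sbs
G_e$ exactly when $e\in\sigma_0$. Put
$$F(\tau)=\bigcap_{e\in\sigma_0}F_e,\qquad
G(\tau)=\bigcap_{e\in\sigma_0}G_e.$$
Both sets are contractible: the first is convex and non-empty, and the
second is a cone with apex the barycenter of $\sigma_0$. Neither grows
when $\tau$ is replaced by a face. Induction over the skeleta of $K'$
therefore gives a map $g:|K|\ra X$ with $g(\tau)\sbs F(\tau)$ for all
$\tau$. Thus $g(G_e)\sbs F_e$.

Next choose $\epsilon_e\in(0,1)$ so that the balls $B(e,1+\epsilon_e)$
still have nerve $K$. This is possible because compact balls with empty
intersection keep that property when slightly enlarged, and each $e$
lies in only finitely many subsets of $E$ of diameter at most 4. Let
$\phi_e:X\ra[0,1]$ be continuous, equal to 1 on $F_e$ and to 0 outside
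$B(e,1+\epsilon_e)$. The functions $\phi_e/\sum_{e'}\phi_{e'}$ are the
barycentric coordinates of a map $f:X\ra|K|$ with $f(F_e)\sbs G_e$.

By convexity, the geodesic homotopy from $gf$ to the identity keeps each
$F_e$ in itself. Both $fg$ and the identity carry each $\tau$ into
$G(\tau)$. A second induction over skeleta joins them by a homotopy
carrying $\tau\times[0,1]$ into $G(\tau)$, and this homotopy keeps each
$G_e$ in itself. The sets $F_e$ and $G_e$ have diameter at most 2, so
both homotopies are bounded. q.e.d.

\medskip
Let $C^*$ be the complex of finite simplicial cochains on $K$. We orient
the simplices and regard them as a basis of $C^*$. For any $W\sbs X$,
let $C^*(W)$ be the subcomplex spanned by the simplices having at least
one vertex in $W$, and define the open set
$$O(W)=X\sm\bigcup_{e\in E\sm W}F_e .$$
Both increase with $W$. Since the $F_e$ are unit balls covering $X$,
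\begin{equation}
O(W)\sbs N_2(W)\quad\mbox{and}\quad W\sbs O(N_2(W)).
\end{equation}

\head{Lemma 2.1.} {\it There are isomorphisms $H^i_c(O(W))\cong
H^i(C^*(W))$ which commute with the maps induced by inclusions $W\sbs
W'$. In particular $H^i_c(X)=0$ for $i>\dim K$.}

\head{Proof.} Let $F$ and $G$ be the unions of the $F_e$ and of the
$G_e$ over $e\in E\sm W$, and let $L$ be the full subcomplex of $K$ on
$E\sm W$. The maps and homotopies just constructed respect the two
locally finite compact covers. So they are proper, and
$g:(|K|,G)\ra(X,F)$ is a proper homotopy equivalence of pairs. Also $G$
properly deformation retracts to $|L|$: scale the coordinates at
vertices in $W$ down to zero, renormalizing as one goes. Hence
$g^*:H^i_c(X,F)\ra H^i_c(|K|,|L|)$ is an isomorphism. These are the two
groups in question, and one map $g$ serves for every $W$. For the last
assertion take $W=X$. q.e.d.

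\head{Proposition 2.2.} {\it Let $m\geq0$, and suppose that $H^i_c(X)=0$
for all $i>m$. Then for each $i>m$ there is $R>0$ such that
$H^i_c(U)\ra H^i_c(N_R(U))$ is zero for every open $U\sbs X$.}

\head{Proof.} We first treat balls.

\head{Claim.} {\it Given $i>m$ and $r>0$, there is $s$ such that, for
all $x\in X$, every cocycle in $C^i(B(x,r))$ is the coboundary of an
element of $C^{i-1}(B(x,s))$.}

\medskip
Fix $p\in X$ and put $V=O(B(p,r+\Delta+4))$. By Lemma 2.1, $H^i_c(V)$ is
finitely generated. The direct limit of the groups $H^i_c(B(p,t))$ is
$H^i_c(X)=0$, so there is $t\geq r$ such that $V\sbs B(p,t)$ and this
inclusion is zero on $H^i_c$. Put $s=t+\Delta+2$. Given $x$, take an
isometry $\gamma$ with $d_X(\gamma p,x)\leq\Delta$. By (1),
$$O(B(x,r))\sbs\gamma V\sbs\gamma B(p,t)\sbs O(B(x,s)).$$
The middle inclusion is zero on $H^i_c$, so Lemma 2.1 gives the Claim.

By downward induction on $i>m$ we now construct homomorphisms $h:C^i\ra
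C^{i-1}$ and numbers $r_i>0$ such that, for each $i$-simplex $\sigma$
and each vertex $e$ of $\sigma$,
\begin{equation}
\delta h\sigma+h\delta\sigma=\sigma\quad\mbox{and}\quad
h\sigma\in C^{i-1}(B(e,r_i)).
\end{equation}
For $i>\dim K$ take $h=0$ and $r_i=1$. Suppose $h$ is defined in degrees
above $i$. Given an $i$-simplex $\sigma$, pick a vertex $e$ of it and
put $z=\sigma-h\delta\sigma$. By (2) in degree $i+1$,
$$\delta z=\delta\sigma-\delta h\delta\sigma=h\delta\delta\sigma=0.$$
Every simplex occurring in $\delta\sigma$ has $e$ as a vertex, so $z\in
C^i(B(e,r_{i+1}))$. By the Claim we may choose $h\sigma\in
C^{i-1}(B(e,s))$ with $\delta h\sigma=z$, where $s$ does not depend on
$\sigma$. The other vertices of $\sigma$ are within 2 of $e$, so (2)
holds with $r_i=s+2$.

By (2), any cocycle $z\in C^i(W)$ is the coboundary of $hz\in
C^{i-1}(N_{r_i}(W))$. By Lemma 2.1, the middle inclusion in
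$$U\sbs O(N_2(U))\sbs O(N_{r_i+2}(U))\sbs N_{r_i+4}(U)$$
is therefore zero on $H^i_c$. Take $R=r_i+4$. q.e.d.

\medskip
We turn to cones. Fix any base point $p$ and write $\bX=X\cup\bd$. For
$x\in\bX$ and $0\leq t\leq\infty$, let $\pi_t(x)$ be the point reached
by travelling a distance $t$ from $p$ towards $x$, stopping on arrival
at $x$. The cone topology identifies $\bX$ with the inverse limit of the
closed balls about $p$ under these projections (\cite{BH}; II.8). So
$\bX$ is compact and metrizable, and $(x,t)\mapsto\pi_t(x)$ is a
homotopy from the constant map to the identity.

For a closed set $A\sbs\bd$, let $CA\sbs X$ be the union of $\{p\}$ and
the rays belonging to $A$. For $r\geq0$ put
$$U_r=\{x\in X\mid d_X(x,CA)>r\}.$$

\head{Lemma 2.3.} {\it For all $i$ and all $r\geq 0$, we have
$H^i_c(U_r)\cong H^{i-1}(\bd,A)$, and the inclusion $U_r\sbs U_0$
induces an isomorphism on $H^i_c$.}

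\head{Proof.} Put $D=X\sm U_r$. The cone $CA$ contains the segment from
$p$ to each of its points. So if $x'$ lies a fraction $\lambda$ of the
way from $p$ to $x\in X$, convexity of the metric gives
$$d_X(x',CA)\leq\lambda\, d_X(x,CA).$$
This has two consequences. First, $\pi_t(D)\sbs D$ for all $t$. Second,
a ray $\xi$ from $p$ which stays in $D$ belongs to $A$. Indeed,
$d_X(\xi(s),CA)\leq rs/t$ whenever $t\geq s>0$, so each $\xi(s)$ is a
limit of points $\eta(s)$ with $\eta\in A$. This says that $\xi$ lies in
the closure of $A$.

It follows that $D\cup A=\bigcap_{t<\infty}\pi_t^{-1}(D)$. This set is
compact, and the homotopy $\pi_t$ contracts it within itself. As $\bX$
is contractible too, the complement $Y_r=\bX\sm(D\cup A)$ has
$$H^*_c(Y_r)=H^*(\bX,D\cup A)=0.$$
Now $Y_r$ is the disjoint union of its open subset $U_r$ and its closed
subset $\bd\sm A$. Hence the connecting homomorphism
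$$H^{i-1}(\bd,A)=H^{i-1}_c(\bd\sm A)\longrightarrow H^i_c(U_r)$$
is an isomorphism. By naturality for the open inclusion $Y_r\sbs Y_0$,
its composite with $H^i_c(U_r)\ra H^i_c(U_0)$ is the connecting
isomorphism for $r=0$. q.e.d.

\head{Proof of Theorem 0.} For $t>0$, the open sets
$\{\xi\mid\xi(t)\in B(e,1)\}$, $e\in E$, cover $\bd$ with multiplicity
at most $\dim K+1$. Two rays $\xi,\eta$ in the same set satisfy
$d_X(\xi(s),\eta(s))\leq 2s/t$ for $s\leq t$. So in the metric
$\sum_{k\geq1}2^{-k}d_X(\xi(k),\eta(k))$, which induces the cone
topology, the mesh of the cover tends to 0 as $t\ra\infty$. Since $\bd$
is compact, $\dim\bd\leq\dim K$. q.e.d.

\head{Proof of Theorem 1(ii), Corollary 2 and Theorem 4.} By Lemma 2.1
there is a least integer $d\geq0$ such that $H^i_c(X)=0$ for all $i>d$.
Let $A\sbs\bd$ be closed, let $i>d$, and take $R$ from Proposition 2.2.
Since $N_R(U_R)\sbs U_0$, the map $H^i_c(U_R)\ra H^i_c(U_0)$ is zero. By
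Lemma 2.3 it is an isomorphism between copies of $H^{i-1}(\bd,A)$.
Therefore
\begin{equation}
H^j(\bd,A)=0\quad\mbox{for all $j\geq d$ and all closed $A\sbs\bd$.}
\end{equation}

If $d>0$, then $H^d_c(X)\neq0$ by the minimality of $d$. If $d=0$, then
(3) gives $H^0(\bd)=0$. So $\bd$ is empty, $X$ is compact, and
$H^0_c(X)=\mathbb{Z}$. This proves Theorem 1(ii).

Since $\bX$ is contractible, $H^i_c(X)=H^i(\bX,\bd)\cong\tilde
H^{i-1}(\bd)$, and Corollary 2 follows.

For $d=0$, Theorem 4 holds because $\bd$ is empty. For $d>0$, Corollary
2 and (3) show that $d-1$ is the largest $j$ for which some $H^j(\bd,A)$
is non-zero. By Theorem 0 and Alexandroff's Theorem, this number is
$\dim\bd$. q.e.d.

\head{Proof of Theorem 3.} A non-zero element of $H^d_c(X)$ comes from
some open ball, say of radius $r$. Moving that ball by isometries, we
see that $H^d_c(B(b,r+\Delta))\ra H^d_c(X)$ is non-zero for every $b\in
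X$. Given $a\in X$, apply Lemma 2.3 with $p=a$ and $A=\bd$. It gives
$H^d_c(U_0)=0$, so $B(b,r+\Delta)$ is not contained in $U_0$. This open
ball therefore meets the closure of $CA$, and hence meets $CA$. As $X$
is not compact, $\bd$ is non-empty, and $CA$ is the union of the rays
issuing from $a$. q.e.d.

\head{Remark 2.4.} The CAT(0) inequality was used only through convexity
of the distance between two geodesics. The proofs therefore apply to a
cocompact proper metric space with a consistent convex geodesic
bicombing, with the boundary defined in \cite{DL}. One uses the
geodesics of the bicombing throughout, and the isometries need not
preserve them. In that setting Danielski \cite{Da} proves non-vanishing
in degree $\dim\bd$, and almost geodesic completeness, assuming that $X$
is finite-dimensional and that $\bd$ has at least two points. Neither
assumption is needed above. In particular, Corollary 2 rules out a
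one-point boundary, a case left open in \cite{Da}.

\end{document}
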